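\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\sc #1.}}{\hfill\rule{2.5mm}{3mm}\medskip}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}

\begin{center}
{\bf\large HAMILTON CYCLES IN VERTEX-TRANSITIVE GRAPHS\\
OF ORDER $pq$: A SHORT PROOF WITHOUT A COMPUTER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Du, Kutnar and Maru\v si\v c proved that the Petersen graph is the only connected vertex-transitive graph of order a product of two primes with no Hamilton cycle. We give a much shorter proof, which starts from the same classification of these graphs. It needs no results on primitive roots or generalized Petersen graphs, and no machine computation. The main tools are Weil's bound, an elementary lemma on Hamilton paths in bicirculants, and the invariants of the icosahedron.
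\end{abstract}

\begin{quotation}
\noindent{\em Keywords: vertex-transitive graph, Hamilton cycle, orbital graph, bicirculant, character sum.}\\
Math. Subj. Class.: 05C25, 05C45.
\end{quotation}

\section{Introduction}

Whether symmetry alone makes a graph traversable is the subject of a problem posed by Lov\'asz more than fifty years ago.

\begin{problem}{\rm\cite{L70}}
Is there a Hamilton path in each finite connected vertex-transitive graph?
\end{problem}

In this generality, cycles of linear length are now known to exist \cite{MZ}. Many of the exact results restrict the factorization of the order; see \cite{A79,M85,MP82} for early examples, and \cite{MMM,YZ,Z} for recent work on prime powers and on order $2pq$. The order $pq$ was settled by Du, Kutnar and Maru\v si\v c \cite{DKM} (see also \cite{DKM20,DKM21}). Our aim is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
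Let $p$ and $q$ be primes. Every connected vertex-transitive graph of order $pq$ that is not the Petersen graph has a Hamilton cycle.
\end{theorem}

The classification of Maru\v si\v c and Scapellato \cite{MS}, together with older results on imprimitive graphs \cite{A79,AP,M85,M92}, reduces the theorem to the orbital graphs of the seven families of primitive actions in Table~\ref{tab}. We take this reduction as our starting point, as \cite{DKM} does. The work of \cite{DKM} lies in these seven families, and we treat all of them afresh.

The hardest family comes from $\PSL(2,p)$ acting on the cosets of $D_{p-1}$. It is observed in \cite{DKM} that the quotient by a Sylow $p$-subgroup is a bicirculant with one extra vertex. The proof there divides the suborbits into nine types. For the sparse types it finds a spanning generalized Petersen graph, by means of a computer-assisted theorem on the values of quartic polynomials at primitive roots. We keep the quotient, but look only for a Hamilton \emph{path} in the bicirculant. This exists under much weaker hypotheses (Lemma~\ref{bic}), and one character sum estimate verifies them for all suborbits at once. Character sums were used for related actions by Du, Tian and Yu \cite{DTY}, and Hamilton cycles in regular bicirculants are studied in \cite{BPZ}.

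For $\PSL(2,q^2)$ we factor out an automorphism of order $p$, where \cite{DKM} uses one of order $q$. The quotient is then a complete graph with at most a matching removed. The $36$ graphs arising from $\PSL(2,61)$, which are checked by computer in \cite{DKM}, are handled together by counting zeros of icosahedral forms. What remains to be inspected is a little arithmetic modulo $13$, $37$ and $61$, and nine explicit paths of length at most $13$.

Sections~\ref{pre} and~\ref{secbic} contain the tools, and Section~\ref{strategy} the reduction. The primitive actions are treated in Sections~\ref{small}, \ref{secq} and~\ref{secp}, and the proof is assembled in Section~\ref{final}.

\section{Notation and some useful results}\label{pre}

\subsection{Orbital graphs and quotients}

Graphs are finite and simple. Let $G$ be a transitive permutation group. A \emph{basic orbital graph} of $G$ has as its edge set one $G$-orbit of unordered pairs of points. It is connected if $G$ is primitive. A \emph{generalized orbital graph} is a union of basic ones.

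An automorphism of a graph $X$ is \emph{$(m,r)$-semiregular} if it has $m$ orbits, all of length $r$. For orbits $U$ and $W$, let $d(U,W)$ be the number of neighbors in $W$ of a vertex of $U$. The \emph{quotient} has the orbits as vertices, distinct $U$ and $W$ being adjacent if $d(U,W)\ge1$. The edge $UW$ is \emph{multiple} if $d(U,W)\geq 2$.

\subsection{Hamilton cycles}

\begin{proposition}\label{jackson}{\rm(Jackson \cite{J})}
A $2$-connected $k$-regular graph on at most $3k$ vertices is hamiltonian.
\end{proposition}

\begin{proposition}\label{ore}{\rm(Ore \cite{O})}
In a graph of order $m$ and minimum valency at least $(m+1)/2$, any two vertices are the ends of a Hamilton path.
\end{proposition}

The next lemma is the standard lifting technique \cite{A89,MP82}.

\begin{lemma}\label{lift}
Let $X$ have an $(m,r)$-semiregular automorphism $\rho$, with $r$ prime and $m\ge3$, and let $Y$ be the quotient. Each of the following implies that $X$ is hamiltonian.
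\begin{enumerate}[(i)]\itemsep=0pt
\item $X$ has a path $v_0v_1\cdots v_m$ such that $v_0,\dots,v_{m-1}$ lie in distinct orbits and $v_m\neq v_0$ lies in the orbit of $v_0$.
\item Some Hamilton cycle of $Y$ contains a multiple edge.
\item $Y$ has a multiple edge, and minimum valency at least $(m+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $v_m$ is the image of $v_0$ under a generator of $\langle\rho\rangle$, so the $r$ images of the path form a Hamilton cycle. In (ii), lift the cycle edge by edge, leaving the multiple edge to the end. There are two choices for $v_m$, and one of them gives (i). Finally, (iii) implies (ii) by Proposition~\ref{ore}.
\end{proof}

We shall also use P\'osa's \emph{rotation} \cite{P}: if $v_1\cdots v_n$ is a path and $v_n\sim v_i$, then $v_1\cdots v_iv_nv_{n-1}\cdots v_{i+1}$ is a path on the same vertices.

\subsection{Character sums}

Let $F_r$ be the field of odd order $r$. Multiplicative characters are extended by $\psi(0)=0$, and $\chi$ is the quadratic character. The point $(x,y)$ of the projective line $\PG(1,r)$ is written $z=x/y$, so that $\infty=(1,0)$.

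\begin{proposition}\label{weil}{\rm(Weil \cite{W}; see \cite[Chapter 9]{R})}
Let $\psi$ be a character of $F_r^*$ of order $n>1$, and let $\Phi$ be a binary form over $F_r$ of degree divisible by $n$. Suppose that, over the algebraic closure, $\Phi$ is not an $n$-th power and has $k$ distinct projective zeros. Then
$$\Big|\sum_{z\in\PG(1,r)}\psi(\Phi(z))\Big|\le(k-2)\sqrt r.$$
\end{proposition}

\section{Hamilton paths in bicirculants}\label{secbic}

Let $Z$ be a graph with a cyclic group $T$ of automorphisms that has two orbits $A$ and $B$, both regular. Call $s\in T$ an \emph{$A$-step} if $a\sim a^s$ for one, and hence for every, $a\in A$. Define \emph{$B$-steps} likewise. Let $Z[A,B]$ be the spanning subgraph formed by the edges between $A$ and $B$.

\begin{lemma}\label{bic}
Suppose that there are steps of both kinds, that the steps generate $T$, and that $Z[A,B]$ has an edge and at most five components. Then $Z$ has a Hamilton path with both ends in $A$.
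\end{lemma}

\begin{proof}
The group $T$ permutes the $k\le 5$ components of $Z[A,B]$ transitively. Their common stabilizer $K$ acts regularly on each side of each component.

Let $ab$ be an edge of a component, with $a\in A$. By connectedness, $C=\{c\in K\colon a\sim b^c\}$ generates $K$. The elements of $K$ can be listed as $x_1,x_2,\dots$ with every $x_{i+1}x_i^{-1}$ in $C$. (This is well known \cite{HS}: by induction list $\langle C\setminus\{c\}\rangle$, and then run through its cosets in turn, using $c$ to pass from each to the next.) Now $b^{x_1}a^{x_1}b^{x_2}a^{x_2}\cdots$ is a Hamilton path of the component. By translating and reversing it, we can traverse any component \emph{alternately}, starting at any prescribed vertex and ending on the other side. If $K$ contains a $B$-step, one rotation turns such a traversal from $A$ to $B$ into one from $A$ to $A$ with the same start. Likewise, an $A$-step in $K$ gives traversals from $B$ to $B$.

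Label the components by $T/K\cong\ZZ_k$. As $k$ is $1$ or a prime power, some step generates $T/K$. Choose an $A$-step and a $B$-step whose images $\sigma,\tau\in\ZZ_k$ include a generator. From component $i$ we can move to $i\pm\sigma$ at any vertex of $A$, and to $i\pm\tau$ at any vertex of $B$.

If $\tau=0$, traverse the components $0,\sigma,2\sigma,\dots$, each from $A$ to $A$. If $\sigma=0\ne\tau$, traverse $0,\tau,2\tau,\dots$, the first from $A$ to $B$, the last from $B$ to $A$, and the others from $B$ to $B$.

Otherwise, up to signs and an automorphism of $\ZZ_k$, we are in one of the following cases.
$$\begin{array}{c|cccc}
k&\text{any}&4&4&5\\
(\tau,\sigma)&(1,1)&(1,2)&(2,1)&(1,2)\\ \hline
\text{order}&0,1,\dots,k-1&0,1,3,2&0,2,1,3&0,1,3,4,2
\end{array}$$
The differences in each order are $\pm\tau,\pm\sigma,\pm\tau,\dots$. So we may start in $A$ and traverse the components alternately in this order. If $k$ is even, we end in $A$. If $k$ is odd, we end at a vertex of $B$. It has a neighbor in $B$ in component $k-2$ (first column) or $1$ (last column). That component was traversed from $B$ to $A$, so the successor of this neighbor lies in $A$. One rotation completes the proof.
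\end{proof}

\section{Graphs of order $pq$: the strategy}\label{strategy}

We quote the classification of \cite[Theorem 2.1]{MS}. Row 7 of Table~\ref{tab} was missing there, as pointed out in \cite{DKM}; see also \cite{DHKM}. The definitions of metacirculants and Fermat graphs will not be needed.

\begin{theorem}\label{class}
Let $p>q$ be odd primes. A connected vertex-transitive graph of order $pq$ is a metacirculant, a Fermat graph, or a generalized orbital graph of one of the primitive actions in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}\hline
Row&$G$&$(p,q)$&Action\\ \hline
1&$P\Omega^\epsilon(2d,2)$&$(2^d-\epsilon,\,2^{d-1}+\epsilon)$&singular points, $d\ge3$\\
2&$M_{22}$&$(11,7)$&rank $3$\\
3&$A_7$&$(7,5)$&triples\\
4&$\PSL(2,61)$&$(61,31)$&cosets of $A_5$\\
5&$\PSL(2,q^2)$&$((q^2+1)/2,\,q)$&cosets of $\PGL(2,q)$, $q\ge5$\\
6&$\PSL(2,p)$&$(p,\,(p+1)/2)$&cosets of $D_{p-1}$, $p\equiv1\pmod 4$, $p\ge13$\\
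7&$\PSL(2,13)$&$(13,7)$&cosets of $A_4$\\ \hline
\end{tabular}
\caption{The primitive actions to be considered.}\label{tab}
\end{table}

\begin{proposition}\label{old}
A connected vertex-transitive graph other than the Petersen graph is hamiltonian if it has order $2p$ {\rm\cite{A79}} or $p^2$ {\rm\cite{M85}}, with $p$ prime. The same holds for metacirculants {\rm\cite{AP}} and Fermat graphs {\rm\cite{M92}} whose order is a product of two distinct odd primes.
\end{proposition}

Adding edges preserves hamiltonicity. So in the next three sections $X$ is a basic orbital graph of an action in Table~\ref{tab}. It is connected and vertex-transitive, and hence $2$-connected.

\section{Actions of small rank or degree}\label{small}

\subsection{Rows 1, 2 and 3}

\begin{proposition}\label{r123}
The basic orbital graphs of Rows 1, 2 and 3 are hamiltonian.
\end{proposition}

\begin{proof}
In Row 1 put $h=2^{d-1}\ge4$. The order is $2h^2+\epsilon h-1$, and the valencies are $h^2$ and $h^2+\epsilon h-2$. The valencies are $16$ and $60$ in Row 2, and $4$, $12$ and $18$ in Row 3 (see \cite{BV} for the rank $3$ parameters). As in \cite{DKM}, Proposition~\ref{jackson} leaves only two graphs.

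The graph of valency $16$ in Row 2 is strongly regular with parameters $(77,16,0,4)$. An element of order $11$ is $(7,11)$-semiregular, and the symmetric matrix $M=(d(U,W))$ satisfies $M^2=12I-4M+44J$. So each row of $M$ has sum $16$ and sum of squares at most $56$. Since $16^2>4\cdot 56$, it has at least five nonzero entries, and so at least four off the diagonal. The diagonal entry is at most $7$, so one of the other six entries exceeds $1$. Lemma~\ref{lift}(iii) applies.

The graph of valency $4$ in Row 3 joins disjoint triples. Apply Lemma~\ref{lift}(i) to $\rho=(1\,2\,3\,4\,5)$ and the path $167,\ 234,\ 156,\ 237,\ 146,\ 257,\ 134,\ 267$.
\end{proof}

\subsection{Row 7}\label{row7}

\begin{proposition}\label{r7}
The basic orbital graphs of Row 7 are hamiltonian.
\end{proposition}

\begin{proof}
Consider the following ordered pairs $(\Delta\,|\,\Delta^*)$ of subsets of $\PG(1,13)$. A subscript $j$ denotes translation by $j$.
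$$\begin{array}{ll}
\s a=(\infty,2,5,6\,|\,0,1,3,9),&\s b=-\s a=(\infty,7,8,11\,|\,0,4,10,12),\\
\s c=(0,2,5,6\,|\,\infty,4,10,12),&\s d=-\s c=(0,7,8,11\,|\,\infty,1,3,9),\\
\s e=(3,4,9,10\,|\,2,6,7,11),&\s f=3\s e=(1,4,9,12\,|\,5,6,7,8),\\
&\s g=9\s e=(1,3,10,12\,|\,2,5,8,11).
\end{array}$$
The stabilizer of $\s a$ is the maximal subgroup $A_4$ generated by $z\mapsto3z$ and $z\mapsto2-1/(z-2)$. The map $z\mapsto-1/z$ sends $\s a_0$ to $\s c_0$ and $\s a_1$ to $\s g_1$. So the $91$ translates form the $G$-orbit of $\s a$, and we take them as the vertices.

The \emph{pattern} of two vertices $(\Delta\,|\,\Delta^*)$ and $(\Gamma\,|\,\Gamma^*)$ is the string
$$|\Delta\cap\Gamma|\ \ |\Delta\cap\Gamma^*|\ \ |\Delta^*\cap\Gamma|\ \ |\Delta^*\cap\Gamma^*|.$$
In each path below, consecutive vertices have the pattern shown.
$$\begin{array}{c|l@{\qquad}c|l}
1001&\s a_0\,\s e_1\,\s c_9\,\s f_{11}\,\s d_0\,\s g_7\,\s b_3\,\s a_3&
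0220&\s a_0\,\s e_0\,\s b_0\,\s f_0\,\s c_0\,\s g_0\,\s d_0\,\s a_{12}\\
2002&\s a_0\,\s e_2\,\s c_5\,\s f_9\,\s d_0\,\s g_1\,\s b_6\,\s a_2&
2111&\s a_0\,\s e_9\,\s b_5\,\s f_4\,\s c_{11}\,\s g_3\,\s d_8\,\s a_1\\
1221&\s a_0\,\s e_{12}\,\s c_4\,\s f_2\,\s d_0\,\s g_6\,\s b_{10}\,\s a_8&
1021\text{ or }1201&\s a_0\,\s e_5\,\s b_{10}\,\s f_8\,\s c_5\,\s g_1\,\s d_{10}\,\s a_6
\end{array}$$
The pattern of $\s a_0,\s c_0$ is $3110$. The map $(\Delta\,|\,\Delta^*)\mapsto(2\Delta^*\,|\,2\Delta)$ normalizes $G$ and sends $\s a$ to $\s c$. So it permutes the vertices, and it reverses patterns. This gives $1112$ and $0113$, and with $4004$ we have eleven patterns. Elements of order $2$ and $3$ fix $3$ and $4$ vertices respectively, so the rank is $(91+3\cdot3+8\cdot4)/12=11$. Hence the patterns are exactly the orbitals.

Lemma~\ref{lift}(i), with $z\mapsto z+1$, now settles every graph except those of $3110$ and $0113$, which are isomorphic. In the former, two vertices are adjacent when their first sets share three points. Here we use the element
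\begin{equation}\label{rho}
\rho\colon z\mapsto3-1/z,\qquad \rho=(\infty\ 3\ 7\ 1\ 2\ 9\ 0)(4\ 6\ 5\ 8\ 11\ 10\ 12).
\end{equation}
Rename the points of these two cycles, in order, $0,\dots,6$ and $0',\dots,6'$, so that $\rho$ adds $1$ modulo $7$. The first sets of
$\s c_6,\s a_6,\s b_0,\s a_2,\s b_9,\s a_1,\s b_{12},\s a_5,\s b_3,\s a_8,\s b_6,\s a_{12},\s b_{10},\s d_{10}$ become
\begin{gather*}
1'3'4'6',\quad 03'4'6',\quad 023'4',\quad 020'3',\quad 0120',\quad 0121',\quad 021'5',\\
024'5',\quad 034'5',\quad 0365',\quad 0360',\quad 030'2',\quad 00'2'3',\quad 0'2'3'5'.
\end{gather*}
This is a path satisfying Lemma~\ref{lift}(i).
\end{proof}

\subsection{Row 4}

Let $G=\PSL(2,61)$. The stabilizer of a vertex $v$ has three orbits $A(v)$, $B(v)$, $C(v)$ on $\PG(1,61)$. Their sizes are $12$, $20$, $30$, and they consist of the fixed points of its elements of order $5$, $3$, $2$. The pair of fixed points of such an element is an \emph{axis} of $v$. Stabilizers are maximal and distinct, so each of the three orbits determines $v$.

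Up to conjugacy in $\PGL(2,61)$, the stabilizer of some vertex $v_0$ is the reduction modulo $61$ of Klein's icosahedral group \cite{K}. Thus $A(v_0)$ consists of $\infty$ and the zeros of $z(z^{10}+11z^5-1)$, and $B(v_0)$ of the zeros of $z^{20}-228z^{15}+494z^{10}+228z^5+1$. That is,
\begin{equation}\label{AB}
A(v_0)=\{0,\infty\}\cup\{z\colon z^5=21,29\},\qquad B(v_0)=\{z\colon -z^5=13,14,21,29\}.
\end{equation}
Binary forms of degrees $12$, $20$, $30$ vanishing on the three orbits of $v_0$ are invariant under the perfect group $\SL(2,5)$. Transporting them by $\SL(2,61)$ gives well-defined forms $f_v,h_v,t_v$ for every $v$. A form of degree $60$ is a function on $\PG(1,61)$. In particular, $h_v^3$ and $t_v^2$ are constant on each of $A(v),B(v),C(v)$, with values that do not depend on $v$.

The \emph{type} of $v$ is $A$, $B$ or $C$, according to which orbit contains $\infty$. The \emph{center} of $v$ is the other point of the axis through $\infty$. An \emph{$RS$-edge} joins vertices of types $R$ and $S$, and an edge is \emph{skew} if its ends have different centers. Let $P$ be the group of translations, which is semiregular, and let $Y$ be the quotient of $X$ by $P$.

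Fix an edge $uu'$ and put $n_{RS}=|R(u)\cap S(u')|$. Moving a point of $R(u)\cap S(u')$ to $\infty$ turns $uu'$ into an $RS$-edge.

\begin{lemma}\label{ico}
\begin{enumerate}[(i)]\itemsep=0pt
\item If $R\ne S$ and there is no skew $RS$-edge, then $n_{RS},n_{SR}\le2$.
\item $n_{BC}+n_{CB}\ge2+\frac85n_{AA}$. In particular, there is a $BC$-edge.
\item Some edge of $Y$ has no end of type $C$.
\item If there is no skew $AC$-edge, then some $CC$-edge $vv'$ has $f_v(1,0)\ne f_{v'}(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every point of $R(u)\cap S(u')$ lies on a common axis of $u$ and $u'$, so three such points would give two common axes. Take the two involutions of $G$ with these axes, and let $\kappa$ be the squared trace of their product. In the real icosahedron $\kappa=4\cos^2\theta$, where $\theta$ is the angle between the axes. So for two axes in $A$, in $B$, or in $C$, the value of $\kappa$ lies in
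$$\{4/5\},\qquad\{4/9,\ 20/9\},\qquad\{0,\ 1,\ (3\pm\sqrt5)/2\}$$
respectively. Modulo $61$ these sets are $\{13\}$, $\{14,9\}$ and $\{0,1,45,19\}$. They are disjoint, which contradicts $R\neq S$.

(ii) The nonzero forms $t_u^2-t_{u'}^2$ and $h_u^3-h_{u'}^3$ vanish on $R(u)\cap R(u')$ for each $R$. The first vanishes doubly when $R=C$, and the second triply when $R=B$. Hence
$$n_{AA}+n_{BB}+2n_{CC}\le60,\qquad n_{AA}+3n_{BB}+n_{CC}\le60,$$
and so $n_{BB}+n_{CC}\le36-\frac35n_{AA}$. On the other hand, counting the points outside $A(u)\cup A(u')$ gives $n_{BB}+n_{CC}+n_{BC}+n_{CB}=38+n_{AA}$.

(iii) Suppose not. Then there are no $AB$-edges, and the ends of every $AA$-edge or $BB$-edge are translates of each other.

If there is an $AA$-edge, then $v_0\sim v_0+w$ for some $w\ne0$, since $G_\infty$ is transitive on each type. Now $w^5$ is one of $\pm1,\pm11,\pm13,\pm14,\pm21,\pm29$. By (\ref{AB}), one of $\pm w$ lies in $B(v_0)-A(v_0)$: use the differences $b-0$, $7-6$ and $32-21$, and multiply by fifth roots of unity. This produces an $AB$-edge. So there is no $AA$-edge either.

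Therefore the complements of $C(u)$ and $C(u')$ meet exactly in $B(u)\cap B(u')$. They have $32$ points each, so $2\le n_{BB}\le 20$. At a point of $B(u)\cap B(u')$ the forms $t_u$ and $t_{u'}$ agree, because translations fix the vector $(1,0)$. So $t_ut_{u'}$ takes one nonzero value at these $n_{BB}$ points, and vanishes elsewhere. But every form of degree $60$ sums to zero over $F_{61}^2$, as each monomial does, and hence over $\PG(1,61)$. Thus $61$ divides $n_{BB}$, a contradiction.

(iv) The complements of $B(u)$ and $B(u')$ share at least $22$ points, so $n_{AA}+n_{CC}\ge18$ by (i). The nonzero form $f_u-f_{u'}$ has degree $12$ and vanishes on $A(u)\cap A(u')$. So it is nonzero at some point of $C(u)\cap C(u')$. Move that point to $\infty$.
\end{proof}

\begin{proposition}\label{r4}
The basic orbital graphs of Row 4 are hamiltonian.
\end{proposition}

\begin{proof}
Give each arc of $X$ a \emph{voltage}, namely the center of its head minus the center of its tail. By Lemma~\ref{lift}(i), we need a Hamilton cycle of $Y$ whose arcs can be represented by arcs of $X$ with nonzero total voltage.

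Let $\mu_n$ be the group of $n$-th roots of unity in $F_{61}$. Then $G_\infty=PT$, where $T=\mu_2\times\mu_3\times\mu_5$ acts by multiplication. The group $T$ is transitive on the $P$-orbits of each type, with stabilizers $\mu_5$, $\mu_3$, $\mu_2$. So the vertices of $Y$ can be named
$$a_{ij},\quad b_{ik},\quad c_{jk}\qquad(i\in\mu_2,\ j\in\mu_3,\ k\in\mu_5),$$
with $T$ multiplying the indices. For each of the kinds $AB$, $AC$, $BC$ that occurs, choose one edge, skew if possible, and take its $T$-images. Each index is shared by just one pair of types. So after shifting indices these images are, for all $i,j,k$,
$$a_{ij}b_{ik},\qquad a_{ij}c_{jk},\qquad b_{ik}c_{jk},$$
with voltages $w_{AB}\,ijk$, $w_{AC}\,ijk$, $w_{BC}\,ijk$. Call the kind $RS$ \emph{skew} if $w_{RS}\ne0$. The chosen edges of one kind form disjoint complete bipartite graphs, one for each value of the shared index.

\smallskip
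\emph{Switching.} Suppose that an oriented Hamilton cycle contains paths $y_1xy_2$ and $y_3x'y_4$, with $x\ne x'$ on the same side of one such bipartite graph of a skew kind. Identify these vertices with their unshared indices, and suppose that the $y$'s lie in $\mu_3$ or $\mu_5$. Exchanging $x$ and $x'$ gives another Hamilton cycle, and changes the voltage by a nonzero multiple of
$$(x-x')(y_1+y_4-y_2-y_3).$$
In $\mu_3=\{1,13,47\}$ and in $\mu_5=\{1,9,20,34,58\}$, the sum of two elements determines the unordered pair. As $y_1\ne y_2,y_3$, the change is nonzero. So one of the two cycles has nonzero voltage, and it suffices to find a Hamilton cycle that admits a switch.

\smallskip
Call $\{b_{ik},c_{jk}\colon i\in\mu_2,\,j\in\mu_3\}$ \emph{column} $k$. By Lemma~\ref{ico}(ii) it contains $K_{2,3}$. So any two of its $c$'s are the ends of a path $c\,b\,c\,b\,c$ through the column, which we denote by $[k]$.

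\smallskip
{\sc Case 1.} \emph{The kind $AC$ occurs, and $AC$ or $BC$ is skew.}

Let $\Gamma$ be the graph of the chosen $AC$- and $BC$-edges. We claim that any two vertices not of type $C$ are the ends of a Hamilton path of $\Gamma$. Name the values of $j$ as $\alpha,\beta,\gamma$, and the columns as $1,\dots,5$. Write $\alpha$ for either of the twins $a_{\pm1,\alpha}$, and similarly for $\beta$ and $\gamma$. Then
$$\alpha\,[1]\,\beta\,[2]\,\gamma\,[3]\,\alpha\,[4]\,\beta\,[5]\,\gamma
\qquad\text{and}\qquad
\alpha\,[1]\,\beta\,[2]\,\gamma\,[3]\,\beta\,[4]\,\gamma\,[5]\,\alpha$$
are Hamilton paths. In the second, the middle vertices of $[2]$ and $[4]$ are $c_{\alpha2}$ and $c_{\alpha4}$, and these are adjacent to both ends. A rotation using $c_{\alpha4}$ moves the last end to a $b$ in column $4$. A further rotation moves the first end to a $b$ in column $2$, or to the other $b$ in column $4$. We may permute the values of $j$ and of $k$, and exchange twins $a_{\pm1,j}$ or $b_{\pm1,k}$. Up to these automorphisms of $\Gamma$, the five paths cover all pairs of ends. This proves the claim.

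The edge given by Lemma~\ref{ico}(iii) therefore closes a Hamilton path of $\Gamma$ to a Hamilton cycle. It misses some pair of twins $a_{\pm1,j}$ and some pair $b_{\pm1,k}$. One of these pairs admits a switch.

\smallskip
{\sc Case 2.} \emph{There is no skew $AC$-edge, the kind $AB$ occurs, and $AB$ or $BC$ is skew.}

The value $f_v(1,0)$ is constant on $P$-orbits, and $T$ multiplies it by sixth powers. So on $c_{jk}$ it depends only on $k$. By Lemma~\ref{ico}(iv), some $CC$-edge joins different columns. Number the columns $0,\dots,4$ cyclically so that the $T$-images of this edge match the $c$'s of consecutive columns.

The $c$'s in columns $1$ to $4$ are then covered by three disjoint paths $R_1,R_2,R_3$, each running from column $4$ down to column $1$. Number them so that the last vertex of $R_1$ and the first vertex of $R_2$ are matched to different $c$'s in column $0$. For $i=\pm1$, let $Z_i$ be a path $b\,a\,b\,a\,b\,a\,b$ through the three vertices $a_{ij}$ and the vertices $b_{ik}$ of columns $1,2,3,4$, in this order. Then
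$$R_1\ [0]\ R_2\ Z_1\ R_3\ Z_{-1}$$
closes up to a Hamilton cycle. We switch two $a$'s of $Z_1$ if $AB$ is skew, and the two $b$'s of $[0]$ if $BC$ is skew.

\smallskip
One of the two cases applies if there is a skew $AC$-edge or a skew $AB$-edge. If there is neither, then $n_{AA}\ge8$ by Lemma~\ref{ico}(i), and so $BC$ is skew by parts (ii) and (i). As $X$ is connected, $AC$ or $AB$ occurs, and again one of the cases applies.
\end{proof}

\section{The action of $\PSL(2,q^2)$}\label{secq}

We use the description of Row 5 by Praeger and Xu \cite[Lemma 4.1]{PX}. Let $Q$ be an elliptic quadratic form on a $4$-dimensional space over $F_q$, with polar form $(x,y)=Q(x+y)-Q(x)-Q(y)$. The vertices are the pairs $\pm x$ with $Q(x)=1$. Each basic orbital graph joins distinct vertices $\pm x$ and $\pm y$ when $(x,y)=\pm\lambda$, for a fixed $\lambda\in F_q$. If $\lambda=0$, the valency is at least $q(q-1)/2$.

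\begin{proposition}\label{r5}
The basic orbital graphs of Row 5 are hamiltonian.
\end{proposition}

\begin{proof}
Take $F_{q^4}$ as the space. Put $N(x)=x^{q^2+1}$ and $Q(x)=\frac12\tr\,N(x)$, where $\tr$ is the trace from $F_{q^2}$ to $F_q$. This form is nondegenerate with $q^2+1$ singular points, so it is elliptic. Multiplication by the $2p$ elements of norm $1$ induces a semiregular group of automorphisms of order $p$. Its $q$ orbits are
$$V_a=\{\pm x\colon N(x)=a\},\qquad a\in F_{q^2},\quad\tr\,a=2.$$

Fix $\pm x\in V_a$, and let $n(a,b)$ count the $y$ with $N(y)=b$ and $(x,y)=\lambda$. For $a\ne b$, the number $d(V_a,V_b)$ equals $n(a,b)$ if $\lambda\ne0$, and $n(a,b)/2$ if $\lambda=0$.

Put $u=x^{q^2}y$ and $c=ab$, and fix $\alpha\ne0$ in $F_{q^2}$ with $\alpha^q=-\alpha$. The conditions on $y$ say that $N(u)=c$ and $u+u^{q^2}=\lambda+s\alpha$ for some $s\in F_q$. For given $s$ there are $2$, $1$ or $0$ such $u$, according as $(\lambda+s\alpha)^2-4c$ is a non-square, zero, or a nonzero square in $F_{q^2}$. Taking norms to $F_q$, we get
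$$n(a,b)=q-\sum_{s\in F_q}\chi(D(s)),\qquad D(s)=\big((\lambda+s\alpha)^2-4c\big)\big((\lambda-s\alpha)^2-4c^q\big).$$
Each factor of $D$ has distinct roots. So $D$ is a square over the algebraic closure only if the factors coincide. This requires $\lambda=0$ and $ab\in F_q$, and then $b=a^q$ because $\tr\,a=\tr\,b=2$. In all other cases Proposition~\ref{weil} applies. The leading coefficient $(\alpha^2)^2$ of $D$ is a square in $F_q$, so
$$n(a,b)\ge q+1-2\sqrt q>1.$$
Hence the quotient is $K_q$ with at most a matching removed, and its minimum valency is at least $q-2\ge(q+1)/2$.

The same bound shows that all its edges given by this estimate are multiple, unless $q=5$ and $\lambda=0$. In that case a vertex has at least $10$ neighbors, and at most $n(a,a)/2\le5$ of them lie in its own orbit. As there are only four other orbits, again some edge is multiple. Lemma~\ref{lift}(iii) applies.
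\end{proof}

\section{The action of $\PSL(2,p)$}\label{secp}

In Row 6 the vertices are the unordered pairs of points of $\PG(1,p)$. We identify a pair with the two quadratic forms $\pm f$ of discriminant $1$ that vanish on it. A matrix $\gamma\in\GL(2,p)$ acts by $f\mapsto(f\circ\gamma)/\det\gamma$, and this action normalizes $G$.

Up to isomorphism we may therefore assume that $X$ has an edge joining $\pm f$ and $\pm g$, where $f=xy$. After exchanging and rescaling the variables, we may also assume that
$$g=(x+\xi y)(x+(\xi-1)y)=x^2+\lambda xy+\tfrac14(\lambda^2-1)y^2,\qquad\lambda=2\xi-1.$$
Changing the signs of $y$ and $f$ replaces $\xi$ by $1-\xi$.

The substitution $x\mapsto x+y$ is $(q,p)$-semiregular. Its orbits are the sets $V_s=V_{-s}$, $s\in F_p$, of forms with leading coefficient $\pm s$. Let $Y$ be the quotient. Since $\SL(2,p)$ is transitive on nonzero vectors,
\begin{equation}\label{edges}
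\text{$X$ has an edge between $V_{f(v)}$ and $V_{g(v)}$ for every vector $v\ne0$.}
\end{equation}
Let $S$ be the group of nonzero squares, which contains $-1$. The diagonal matrices in $\SL(2,p)$ multiply the subscripts by elements of $S$. So the cyclic group $T=S/\{\pm1\}$, of order $m=(p-1)/4$, acts on $Y$. It fixes $V_0$ and is regular on each of
$$A=\{V_s\colon\chi(s)=1\},\qquad B=\{V_s\colon\chi(s)=-1\}.$$
Taking $v=(1,0)$ in (\ref{edges}) shows that $V_0$ is adjacent to all of $A$.

\begin{lemma}\label{reduce}
If $Y$ is hamiltonian, then so is $X$. In particular, $X$ is hamiltonian if $Y-V_0$ satisfies the hypotheses of Lemma~\ref{bic}.
\end{lemma}

\begin{proof}
Let $i^2=-1$. The substitution $(x,y)\mapsto(ix,-iy)$ preserves each $V_s$ and fixes exactly one vertex $\pm f_s$ in it, where $f_0=xy$ and $f_s=sx^2-y^2/(4s)$ for $s\ne0$. So if an edge $V_sV_t$ is not multiple, then $\pm f_s$ and $\pm f_t$ are adjacent.

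The bilinear form $bb'-2ac'-2a'c$ on quadratic forms $ax^2+bxy+cy^2$ is $\SL(2,p)$-invariant, so it takes the value $\pm\lambda$ on adjacent vertices. Its value is $0$ on $f_0,f_t$ and $(s^2+t^2)/(2st)$ on $f_s,f_t$, for $s,t\neq0$. If $\lambda\ne0$, all edges at $V_0$ are therefore multiple. If $\lambda=0$, the non-multiple edges of $Y-V_0$ satisfy $s^2+t^2=0$, and so form a matching. In both cases every Hamilton cycle of $Y$ contains a multiple edge, and Lemma~\ref{lift}(ii) applies.

Finally, $V_0$ closes any Hamilton path of $Y-V_0$ with both ends in $A$.
\end{proof}

As $p$ and $(p+1)/2$ are primes, $p$ is $13$, $37$, $61$, or at least $73$.

\subsection{The case $p>13$}

\begin{proposition}\label{r6}
For $p>13$, the basic orbital graphs of Row 6 are hamiltonian.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{bic}. Let $\Pi$ be the set of points of $\PG(1,p)$ at which $fg\ne0$, so that $|\Pi|\ge p-3$. The function $r=g/f$ takes each value at most twice on $\Pi$. For a character $\psi$ of order $n>1$, Proposition~\ref{weil} applied to $gf^{n-1}$ gives
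\begin{equation}\label{sum}
\Big|\sum_{z\in\Pi}\psi(r(z))\Big|\le2\sqrt p.
\end{equation}
Each of $\chi(f)$ and $\chi(g)$ sums to $0$ over the projective line, and so to at most $2$ in absolute value over $\Pi$. For signs $\epsilon,\delta$, let $\Pi_{\epsilon\delta}$ be the set of points with $\chi(f)=\epsilon$ and $\chi(g)=\delta$. Expanding $(1+\epsilon\chi(f))(1+\delta\chi(g))$ yields
\begin{equation}\label{count}
|\Pi_{\epsilon\delta}|\ge\tfrac14\big(p-7-2\sqrt p\big)>4.
\end{equation}

\emph{There are steps of both kinds.} By (\ref{edges}), a value $r(z)\ne\pm1$ is an $A$-step if $z\in\Pi_{++}$, and a $B$-step if $z\in\Pi_{--}$. At most four points have $r(z)=\pm1$, so (\ref{count}) supplies both.

\emph{There are at most five components.} For $z\in\Pi_{+-}$, the vertex $V_1$ is adjacent to $V_{r(z)}\in B$. So $Y[A,B]$ has valency at least $(p-7-2\sqrt p)/16>1$. Its number of components $k$ is thus a proper divisor of $m$, and
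$$k\le\frac{4(p-1)}{p-7-2\sqrt p}.$$
The right side is less than $6$ for $p\ge73$. For $p=37$ and $p=61$ we have $m=9$ and $m=15$. So $k\le5$ in all cases.

\emph{The steps generate $T$.} Suppose not. Then all square values of $r$ lie in a proper subgroup $L$ of $S$ containing $-1$. Let $\psi$ be a character of $F_p^*$ that is trivial on $L$ but not on $S$. Let $n_+$ be the number of $z\in\Pi$ with $r(z)\in S$. By (\ref{sum}),
$$\tfrac12\big(p-3-2\sqrt p\big)\le n_+=\tfrac12\sum_{z\in\Pi}\big(\psi(r(z))+\chi\psi(r(z))\big)\le2\sqrt p.$$
This forces $p=37$ and $n_+\ge11$. Since $|L|\le 6$, the group $L$ has order $6$, and $r$ takes every value in $L$, some of them twice. In particular $f$ and $g$ have no common zero, so $\lambda\ne\pm1$.

For $\ell\in L$ the form $g-\ell f$ has a zero, so its discriminant $\ell(\ell+\ell^{-1}-2\lambda)$ is a square. As $\ell+\ell^{-1}$ runs through $\pm1,\pm2$, the four numbers $2\lambda\pm1$, $2\lambda\pm2$ all belong to the set of squares modulo $37$,
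$$\{0,\pm1,\pm3,\pm4,\pm7,\pm9,\pm10,\pm11,\pm12,\pm16\}.$$
This happens only for $2\lambda=\pm2$, a contradiction. Lemma~\ref{reduce} completes the proof.
\end{proof}

\subsection{The case $p=13$}

\begin{proposition}\label{r613}
For $p=13$, the basic orbital graphs of Row 6 are hamiltonian.
\end{proposition}

\begin{proof}
Here $A=\{V_1,V_3,V_4\}$ and $B=\{V_2,V_5,V_6\}$, and we may take $1\le\xi\le7$. The vector $(z,1)$ in (\ref{edges}) joins $V_z$ to $V_{(z+\xi)(z+\xi-1)}$. The following values of $z$ give, in order, an edge of $Y$ inside $A$, one inside $B$, and one between $A$ and $B$.
$$\begin{array}{c|ccccc}
\xi&1&3&5&6&7\\ \hline
z&3,2,1&3,2,5&1,11,2&1,5,2&3,2,4
\end{array}$$
As $|T|=3$, Lemmas~\ref{bic} and~\ref{reduce} apply.

For $\xi=2$, the values $z=0,1,2$ give the edges $V_0V_2$, $V_1V_6$ and $V_1V_2$. So $Y[A,B]$ contains a hexagon, and $V_0$ is adjacent to all other vertices. Hence $Y$ is hamiltonian, and so is $X$.

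For $\xi=4$, the pairs $\{0,\infty\}$ and $\{9,10\}$ are adjacent. Their union is the first set of the vertex $\s b_2$ of Subsection~\ref{row7}, whose stabilizer is $A_4$. So two pairs are adjacent whenever their union is the first set of any vertex there. With the points renamed as after (\ref{rho}), consider the sequence of pairs
$$0'3',\ \ 02,\ \ 3'4',\ \ 1'6',\ \ 26,\ \ 33',\ \ 45,\ \ 65',\ \ 42',\ \ 01',\ \ 25',\ \ 46',\ \ 15',\ \ 0'4'.$$
Consecutive unions are the first sets of
$\s a_2,\s b_0,\s c_6,\s e_3,\s e_4,\s e_5,\s d_2,\s f_1,\s a_0,\s b_{12},\s f_{11},\s c_{10},\s e_7$.
So this is a path, and it satisfies Lemma~\ref{lift}(i) for the element $\rho$ of (\ref{rho}).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{old} and Theorem~\ref{class}, we need only consider connected generalized orbital graphs of the actions in Table~\ref{tab}. Each of them contains a basic orbital graph as a spanning subgraph. That subgraph is hamiltonian by Proposition~\ref{r123} for Rows 1--3, Proposition~\ref{r4} for Row 4, Proposition~\ref{r5} for Row 5, Propositions~\ref{r6} and~\ref{r613} for Row 6, and Proposition~\ref{r7} for Row 7.
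\end{proof}

\end{document}
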